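\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\db}{\bar\partial}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\allowdisplaybreaks

\begin{document}
\title[Rigidity of extremal K\"ahler fibrations]{Rigidity of extremal K\"ahler fibrations and projective bundles over a higher dimensional base}
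\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp cohomological inequality for extremal K\"ahler manifolds which fibre, with arbitrary and possibly singular fibres, over a K\"ahler--Einstein manifold of non-positive scalar curvature. Equality characterizes the metrics of Calabi type. We use it to extend the Apostolov--Keller classification of extremal projective bundles from curves to a class of bases of any dimension, and to split every extremal metric on a manifold with nef anticanonical bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M=\PP(E)$ be the bundle of lines in a holomorphic vector bundle $E$ of rank at least $2$ over a compact K\"ahler manifold $B$. We ask what an extremal K\"ahler metric on $M$, in an arbitrary class, says about $E$. More generally, we ask what it says about any fibration $M\to B$. For projective bundles over a curve, the answer was conjectured in \cite{ACGT} and established by Apostolov and Keller.

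\begin{thm}\label{thm:AK}\cite{AK} If $B$ is a curve, the following are equivalent:
\begin{enumerate}
\item[\rm (a)] $\PP(E)$ carries an extremal K\"ahler metric;
\item[\rm (b)] some polarization of $\PP(E)$ is relatively K-polystable;
\item[\rm (c)] the indecomposable summands of $E$ are stable.
\end{enumerate}
\end{thm}

\begin{rem} Stability of bundles always means slope stability. The case of constant scalar curvature (CSC) had been treated in \cite{BdB,Fuj,LeB,RT,ACGT}. The proof of ${\rm (a)}\Rightarrow{\rm (c)}$ in \cite{AK} passes through (b) and computes a relative Donaldson--Futaki invariant. Jubert and Yin \cite{JY} have since described the extremal classes by a stability condition on a simplex.
\end{rem}

Apostolov and Keller suggest that their results should extend to bases of higher dimension. There, the general theorems relating the stability of $E$ to canonical metrics on $\PP(E)$ concern adiabatic classes, in which the fibres are very small \cite{hong,RT,Bro,DS,OS}. Our first result allows any polarization.

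\begin{thm}\label{thm:ruled} Let $B$ be an abelian variety, or a projective manifold of Picard number one with nef canonical bundle. Write $E=U_1\oplus\cdots\oplus U_s$ with $U_k$ indecomposable of rank $r_k$. Suppose that $\rk E=2$, or that
\begin{equation}\label{ch}
\ch(U_k)=r_k\,e^{c_1(U_k)/r_k}\quad\text{in } H^*(B,\R),\qquad k=1,\dots,s.
\end{equation}
Then $\PP(E)$ has an extremal K\"ahler metric in $2\pi c_1(\cL)$ for some polarization $\cL$ if and only if there is a polarization of $B$ for which all the $U_k$ are stable.
\end{thm}

Condition \eqref{ch} is topological. It holds for every bundle on a curve, so Theorem~\ref{thm:ruled} contains ${\rm (a)}\Leftrightarrow{\rm (c)}$ in positive genus. It cannot be dropped, even in rank $3$ over a K3 surface (Remark~\ref{r:sharp}).

Theorem~\ref{thm:ruled} comes from the equality case of an inequality which holds for all fibrations. Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. We denote by $\rho\in2\pi c_1(M)$ its Ricci form, and we put
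$$S=\tr_\omega\rho,\qquad \Delta=\tr_\omega i\partial\db,\qquad \alpha^{[j]}=\alpha^j/j!.$$
A {\it Killing potential} is a real function whose $(1,0)$-gradient is holomorphic, and $\omega$ is {\it extremal} if $S$ is a Killing potential. Throughout the paper, $\pi:M\to B$ is a surjective holomorphic map with connected fibres onto a compact K\"ahler--Einstein manifold $(B,\chi)$ with
$$\rho_\chi=-\kappa\chi,\qquad \kappa\ge0,\qquad q=\dim B\ge1,\qquad m=n-q\ge1.$$
The map $\pi$ may have singular fibres, and we omit $\pi^*$ from the notation. For a positive Killing potential $\ph$, set
\begin{align*}
D(\ph)&=\int_M\chi^{[q]}\wedge\Big(\ph^{q+1}\big(\rho\wedge\omega^{[m-1]}-S\,\omega^{[m]}\big)-(q+1)\ph^q(\Delta\ph)\,\omega^{[m]}\Big),\\
W(\ph)&=\int_M\ph^q\,\chi^{[q]}\wedge\omega^{[m]}.
\end{align*}
When $\omega$ is extremal, these are equivariant characteristic numbers, which can be computed without knowing the metric (Section~\ref{s:equiv}).

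We say that $\omega$ is of {\it Calabi type with potential $\ph$} if $\pi$ is a submersion with totally geodesic fibres and, on the orthogonal complement of the fibres, $\omega=\ph\,\beta$ for a K\"ahler--Einstein form $\beta$ on $B$. This is the shape of the metrics produced by the generalized Calabi construction \cite{ACGT,AJL}. We can now state the main theorem.

\begin{thm}\label{thm:main} For every positive Killing potential $\ph$,
\begin{equation}\label{main}
D(\ph)\ \ge\ q\kappa\,W(\ph)^{1+1/q}\,\Vol(M)^{-1/q}.
\end{equation}
Equality holds if and only if $\omega$ is of Calabi type with potential $\ph$.
\end{thm}

For an extremal metric, then, a single numerical identity rules out singular fibres, makes all the fibres isometric, and reduces the structure group to a compact group. Nothing is assumed about the fibres or about the K\"ahler class.

The choice $\ph=1$ has two further consequences. Let $F$ be a general fibre and let $\bar S_F$ be the mean scalar curvature of $\omega|_F$. We call $\omega$ a {\it local product over $B$} if $(M,\omega)$ is the quotient by $\pi_1(B)$ of a K\"ahler product $F\times\widetilde B$. Here the universal cover $\widetilde B$ carries the pull-back of a K\"ahler--Einstein metric, and $\pi_1(B)$ acts on $F$ by holomorphic isometries.

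\begin{cor}\label{cor1} If $\omega$ has constant scalar curvature $S$, then
$$S\ \le\ \bar S_F-q\kappa\left(\frac{\Vol(B)\Vol(F)}{\Vol(M)}\right)^{1/q},$$
with equality if and only if $\omega$ is a local product over $B$. In particular, any fibration of a CSC K\"ahler manifold over a curve of positive genus has non-negative CM degree, and the degree vanishes exactly for local products.
\end{cor}

\begin{cor}\label{cor2} Let $(M,\omega)$ be a compact extremal K\"ahler manifold.
\begin{enumerate}
\item Suppose that $\pi$ is a submersion, that $TM\to\pi^*TB$ splits holomorphically, and that $b_1(F)=0$. If $q=1$ or $\kappa=0$, then $\omega$ is a local product over $B$.
\item If $-K_M$ is nef, the universal cover of $(M,\omega)$ is the K\"ahler product of a Ricci-flat manifold and a compact rationally connected extremal manifold.
\end{enumerate}
\end{cor}

Part (2) is a Beauville--Bogomolov decomposition for extremal metrics. Its holomorphic counterpart \cite{CH,MWWZ}, which we use, allows non-unitary monodromy.

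\begin{rem} Upper bounds for the minimum of the scalar curvature in terms of the fibres appear in recent work on systoles. Sha \cite{Sha} obtains one for surfaces fibred over a curve of positive genus, by a Bochner formula in the spirit of Stern \cite{Ste}; see \cite{Tsi,SW} for higher dimensions. The case $\ph=1$, $\kappa=0$ of \eqref{main} belongs to this circle of ideas. What we add is the sharp volume term and, above all, the weight $\ph^{q+1}$, which adapts the formula to extremal metrics. The positivity theorems for the CM degree in \cite{FS,CP} place their hypothesis on the fibres, whereas Corollary~\ref{cor1} places it on the total space. The splitting of extremal metrics on global products is studied in \cite{AH}.
\end{rem}

Our arguments start from a metric. We do not extend the implication ${\rm (b)}\Rightarrow{\rm (c)}$, and we do not settle the relative Yau--Tian--Donaldson conjecture stated in \cite[Conjecture 2]{AK}.

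Section~\ref{s:prelim} collects the background. Theorem~\ref{thm:main} is proved in Sections~\ref{s:bochner} and \ref{s:equality}, and the corollaries in Section~\ref{s:cor}. Theorem~\ref{thm:ruled} is proved in Sections~\ref{s:flat} and \ref{s:rank2}. Two computations are deferred to the appendix (Section~\ref{appendix}).

\section{Preliminaries}\label{s:prelim}

\subsection{Killing potentials and equivariant classes}\label{s:equiv}

\begin{lemma}\label{l:vertical} The gradient of a Killing potential lies in the kernel of $d\pi$.
\end{lemma}
\begin{proof} Since $\pi_*\cO_M=\cO_B$, the $(1,0)$-gradient descends to a holomorphic vector field on $B$, and this field has a zero. As $\rho_\chi\le0$, it is parallel by Bochner's theorem. Hence it vanishes.
\end{proof}

Let $\T$ be a torus of hamiltonian isometries, with momentum map $z$, and let $t$ range over its Lie algebra. The forms $\omega+\langle t,z\rangle$ and $\rho-\Delta\langle t,z\rangle$ are closed in the Cartan model, and the second represents $2\pi c_1^{\T}(M)$. By Lemma~\ref{l:vertical}, closed forms pulled back from $B$ are equivariantly closed as well. Therefore
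$$\int_M\chi^{[q]}\wedge e^{\omega+\langle t,z\rangle}\qquad\text{and}\qquad\int_M\chi^{[q]}\wedge\big(\rho-\Delta\langle t,z\rangle\big)\wedge e^{\omega+\langle t,z\rangle}$$
depend only on the equivariant K\"ahler class.

If $\omega$ is extremal, $S$ Poisson commutes with every Killing potential $\ph$. So we may choose $\T$ such that $\ph$ and $S$ are affine functions of $z$. The affine function giving $S$ is determined by the equivariant class \cite{FM}. Thus $D(\ph)$ and $W(\ph)$ are linear combinations of Taylor coefficients of the two integrals above.

\subsection{Metrics of Calabi type}

Where $\pi$ is a submersion, we call a vector {\it vertical} if it is tangent to a fibre, and {\it horizontal} if it is orthogonal to the fibre.

\begin{lemma}\label{l:calabi} Suppose that $\pi$ is a submersion with totally geodesic fibres.
\begin{enumerate}
\item[\rm (i)] Horizontal transport is a holomorphic isometry between fibres. If the horizontal distribution is integrable, $M$ is biholomorphic over $B$ to a flat bundle whose monodromy consists of holomorphic isometries of $F$.
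\item[\rm (ii)] $\omega$ is of Calabi type with constant potential if and only if it is a local product over $B$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $Y,Z$ be horizontal lifts of real vector fields on $B$. The Lie derivative of the metric along $Y$ restricts to zero on the fibres, because they are totally geodesic. The same holds for $\mathcal L_Y\omega=d\iota_Y\omega$, because $\iota_Y\omega$ restricts to zero. Since the horizontal distribution is complex, (i) follows.

For vertical $v$, the equation $d\omega(v,Y,Z)=0$ reads $\omega([Y,Z],v)=v\big(\omega(Y,Z)\big)$. For a metric of Calabi type this equals $\beta(Y,Z)\,d\ph(v)$. So the horizontal distribution is integrable when $\ph$ is constant, and $\omega$ is then a local product by (i). The converse is clear.
\end{proof}

\subsection{Extremal metrics on projective bundles}\label{s:proj}

Let $M=\PP(E)$, where $E=\bigoplus_{k=1}^sU_k$ with $U_k$ indecomposable. By Lemma~\ref{l:vertical} and its proof, the reduced automorphism group of $M$ is $\Aut(E)/\C^\times$. The torus $\T=(S^1)^s$ acts by scalars on the $U_k$, and its image in this group is a maximal compact torus.

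By Calabi's theorem \cite{Cal}, an extremal metric becomes $\T$-invariant after pull-back by an automorphism of $E$. Its extremal vector field is then generated by $\T$. We rescale the metric so that
\begin{equation}\label{class}
[\omega]=2\pi c_1(\cO(1))+A_0,\qquad A_0\in H^{1,1}(B,\R).
\end{equation}
We normalize the momentum map $z=(z_1,\dots,z_s)$ by $z_k=\delta_{jk}$ on $\PP(U_j)$. Then $z_k\ge0$ and $\sum z_k=1$, so that $S$ is a linear form in $z$.

We shall use two known results.

\begin{prop}[\cite{hong,ACGT,Bro,DS}]\label{p:existence} Let $(B,H)$ be a polarized CSC K\"ahler manifold such that the group of automorphisms of $B$ lifting to $H$ is discrete. If $E$ is a direct sum of $H$-stable bundles, then $2\pi c_1(\cO(1)\otimes H^a)$ contains an extremal metric for $a\gg0$.
\end{prop}

\begin{prop}[\cite{RT}]\label{p:slope} Let $\alpha$ be an ample rational class on $M$ containing a CSC K\"ahler metric. Let $\Sigma$ be an effective divisor such that $\alpha-x\Sigma$ is ample for $0\le x<1$. Put
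$$a_0(x)=\frac{(\alpha-x\Sigma)^n}{n!},\qquad a_1(x)=-\frac{K_M\cdot(\alpha-x\Sigma)^{n-1}}{2(n-1)!}.$$
Then $\int_0^1\big(a_1+\frac12a_0'\big)\,dx\le\frac{a_1(0)}{a_0(0)}\int_0^1a_0\,dx$.
\end{prop}

\section{Proof of Theorems~\ref{thm:ruled} and \ref{thm:main} and of the corollaries}

\subsection{A weighted Bochner formula}\label{s:bochner}

The pull-back of $q$-forms by $\pi$ is a holomorphic section $\eta$ of $\Lambda^{q,0}M\otimes K_B^{-1}$. It vanishes exactly at the critical points of $\pi$. We give this bundle the metric induced by $\omega$ and $\chi$, denote its Chern connection by $\nabla$, and put $u=|\eta|^2$. Every tensor below is smooth on $M$. It is therefore enough to check pointwise identities on the dense open set where $\eta\ne0$.

At such a point, choose a unitary frame $e_1,\dots,e_n$ whose first $q$ vectors are horizontal, and let $e^1,\dots,e^n$ be the dual frame. Then $\eta$ is a multiple of $e^1\wedge\cdots\wedge e^q$, and $u$ is the product of the $q$ non-zero eigenvalues of $\chi$ with respect to $\omega$. Hence
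\begin{equation}\label{amgm}
\chi^{[q]}\wedge\omega^{[m]}=u\,\omega^{[n]},\qquad \tr_\omega\chi\ge q\,u^{1/q}.
\end{equation}
Let $\rho_H=\sum_{a\le q}\rho_{a\bar a}$ be the horizontal trace of $\rho$. We have $\chi^{[q]}\wedge\rho\wedge\omega^{[m-1]}=(S-\rho_H)\,u\,\omega^{[n]}$. The Bochner formula for the holomorphic section $\eta$ is
$$\Delta u=|\nabla\eta|^2+(\rho_H+\kappa\tr_\omega\chi)\,u.$$
Eliminating $\rho_H$ gives
\begin{equation}\label{pointwise}
\chi^{[q]}\wedge\big(\rho\wedge\omega^{[m-1]}-S\,\omega^{[m]}\big)=\big(|\nabla\eta|^2-\Delta u+\kappa\,u\tr_\omega\chi\big)\,\omega^{[n]}.
\end{equation}

For a vector $Y$ of type $(1,0)$, define
\begin{align*}
\Gamma(Y)&=q\,(Y\ph)\,\eta+\partial\ph\wedge\iota_Y\eta=(q+1)(Y\ph)\,\eta-\iota_Y(\partial\ph\wedge\eta),\\
\Psi(Y)&=\ph\,\nabla_Y\eta+\Gamma(Y).
\end{align*}
We write $|\Psi|^2=\sum_j|\Psi(e_j)|^2$.

\begin{prop}\label{p:identity} For every positive Killing potential $\ph$,
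$$D(\ph)=\int_M\Big(\ph^{q-1}|\Psi|^2+\kappa\,\ph^{q+1}u\tr_\omega\chi\Big)\,\omega^{[n]}.$$
\end{prop}
\begin{proof} By Lemma~\ref{l:vertical}, $\partial\ph$ vanishes on horizontal vectors. Thus $\Gamma(e_j)=\partial\ph\wedge\iota_{e_j}\eta$ for $j\le q$, and $\Gamma(e_j)=q\,(e_j\ph)\,\eta$ for $j>q$. It follows that
$$|\Gamma|^2=q(q+1)\,|\partial\ph|^2u.$$
Next, $\sum_je^j\wedge\nabla_{e_j}\eta$ is the covariant exterior derivative of $\eta$. It vanishes, being the pull-back of a $K_B^{-1}$-valued $(q+1,0)$-form on $B$. Moreover $\langle\nabla_Y\eta,\eta\rangle=Yu$, since $\eta$ is holomorphic. The second expression for $\Gamma$ now gives
$$\langle\nabla\eta,\Gamma\rangle=(q+1)\langle\partial u,\partial\ph\rangle-\Big\langle\sum_je^j\wedge\nabla_{e_j}\eta,\ \partial\ph\wedge\eta\Big\rangle=(q+1)\langle\partial u,\partial\ph\rangle.$$
With $w=\ph^{q+1}$, we obtain
\begin{equation}\label{square}
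\ph^{q-1}|\Psi|^2=w|\nabla\eta|^2+2\,\mathrm{Re}\langle\partial u,\partial w\rangle+q(q+1)\ph^{q-1}|\partial\ph|^2u.
\end{equation}
On the other hand, $(q+1)\ph^q\Delta\ph=\Delta w-q(q+1)\ph^{q-1}|\partial\ph|^2$. So \eqref{amgm} and \eqref{pointwise} yield
$$D(\ph)=\int_M\Big(w|\nabla\eta|^2-w\Delta u-u\Delta w+q(q+1)\ph^{q-1}|\partial\ph|^2u+\kappa\,wu\tr_\omega\chi\Big)\omega^{[n]}.$$
Integrate the two Laplacians by parts and compare with \eqref{square}.
\end{proof}

\subsection{The equality case and the proof of Theorem~\ref{thm:main}}\label{s:equality}

Put $f=\ph^qu$, so that $W(\ph)=\int_Mf\,\omega^{[n]}$.

\begin{lemma}\label{l:psi} The tensor $\Psi$ vanishes identically if and only if the following hold: $\pi$ is a submersion with totally geodesic fibres, and the horizontal part of $\omega$ is $\ph\beta$ for a K\"ahler form $\beta$ on $B$ with $\chi^q/\beta^q$ constant.
\end{lemma}
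\begin{proof} If $\Psi=0$, then $|\nabla\eta|\le C|\eta|$ on $M$. Since $\eta\not\equiv0$, Gronwall's lemma along paths shows that $\eta$ has no zero. We may thus assume, in both directions, that $\pi$ is a submersion.

The form $\eta$ is decomposable. So $\Psi(Y)$ lies in the span of $\eta$ and of the forms $e^j\wedge\iota_{e_a}\eta$ with $a\le q<j$. An element of this span is determined by its inner product with $\eta$ and its contractions with vertical vectors. Let $v$ be a vertical field of type $(1,0)$. Differentiating $\iota_v\eta=0$, we find
$$\langle\Psi(Y),\eta\rangle=\ph^{1-q}\,Yf,\qquad \iota_v\Psi(Y)=(v\ph)\,\iota_Y\eta-\ph\,\iota_{\nabla_Yv}\eta.$$
Hence $\Psi=0$ if and only if $f$ is constant and
\begin{equation}\label{second-form}
(\nabla_Yv)^{\rm hor}=(v\log\ph)\,Y^{\rm hor}\qquad\text{for all } Y,v.
\end{equation}

For vertical $Y$, equation \eqref{second-form} says that the fibres are totally geodesic. Now let $Y,Z$ be horizontal lifts of $(1,0)$ fields on $B$, and let $g$ be the complex bilinear extension of the metric. The brackets $[v,Y]$ and $[v,\bar Z]$ are vertical, and $\nabla_{\bar Z}v$ has type $(1,0)$. Therefore
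$$v\big(g(Y,\bar Z)\big)=g(\nabla_Yv,\bar Z)+g(Y,\nabla_{\bar Z}v)=g(\nabla_Yv,\bar Z).$$
So, for horizontal $Y$, equation \eqref{second-form} and its conjugate say that $g(Y,\bar Z)/\ph$ is constant on the fibres. Equivalently, the horizontal part of $\omega$ is $\ph\beta$ for a positive $(1,1)$-form $\beta$ on $B$.

Evaluating $d\omega=0$ on three horizontal lifts, which annihilate $\ph$, shows that $d\beta=0$. Finally, $f=\chi^q/\beta^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] Proposition~\ref{p:identity}, \eqref{amgm} and H\"older's inequality give
$$D(\ph)\ \ge\ q\kappa\int_Mf^{1+1/q}\,\omega^{[n]}\ \ge\ q\kappa\,W(\ph)^{1+1/q}\,\Vol(M)^{-1/q}.$$
Suppose that equality holds. Then $\Psi=0$, and Lemma~\ref{l:psi} provides a K\"ahler form $\beta$ with the same Ricci form as $\chi$. If $\kappa=0$, then $\beta$ is Ricci-flat. If $\kappa>0$, the inequality in \eqref{amgm} must be an equality. So $\beta$ is pointwise proportional to $\chi$, and the factor is constant because $\chi^q/\beta^q$ is. In both cases $\omega$ is of Calabi type.

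Conversely, let $\omega$ be of Calabi type. The K\"ahler--Einstein form $\beta$ is a multiple of $\chi$ if $\kappa>0$, and it is Ricci-flat if $\kappa=0$. In both cases $f=\chi^q/\beta^q$ is constant and $\Psi=0$. Hence the two inequalities above are equalities.
\end{proof}

\subsection{Proof of Corollaries~\ref{cor1} and \ref{cor2}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{cor1}] A general fibre has trivial normal bundle, so $\rho|_F$ represents $2\pi c_1(F)$. By Fubini's theorem,
$$W(1)=\Vol(B)\Vol(F),\qquad D(1)=(\bar S_F-S)\,W(1).$$
The first assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{l:calabi}. If $q=1$, then $S\Vol(M)=-2\pi K_{M/B}\cdot[\omega]^{[m]}-\kappa\Vol(B)\Vol(F)$, and the inequality becomes
$$\bar S_F\,[\omega]^{[m+1]}+2\pi K_{M/B}\cdot[\omega]^{[m]}\ \ge\ 0.$$
Up to a positive constant, the left side is the CM degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}] (1) Write $TM=\cV\oplus\cH$ holomorphically, with $\cV=\ker d\pi$. This splitting need not be orthogonal. Viewing $\omega$ as a $(0,1)$-form with values in $\Omega^1_M=\cV^*\oplus\pi^*\Omega^1_B$, we decompose it as $\omega=\omega_1+\omega_2$. Both summands are $\db$-closed, and $\omega_1^{m+1}=\omega_2^{q+1}=0$. Since $b_1(F)=0$, we have $R^1\pi_*\cO_M=0$, and thus $H^1(M,\pi^*\Omega_B^1)=H^1(B,\Omega^1_B)$. So $\omega_2$ is $\db$-cohomologous to a form $A$ pulled back from $B$.

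Let $\psi$ be a Killing potential, with $(1,0)$-gradient $\xi$. As $\xi$ is vertical, $i\db\psi=\iota_\xi\omega=\iota_\xi\omega_1$. Hence
$$i\db\big(\psi\,\omega_1^{[m]}\big)=\iota_\xi\omega_1^{[m+1]}=0.$$
In particular the fibre integral of $\psi\,\omega_1^{[m]}$ is a holomorphic function on $B$, so it is constant. By Stokes' theorem,
$$\int_M\psi\,\omega^{[n]}=\int_M\psi\,\omega_1^{[m]}\wedge A^{[q]}=\int_BA^{[q]}\cdot\int_F\psi\,\omega^{[m]}.$$
Taking $\psi=1$ and $\psi=S$, we see that $S$ has the same mean $\bar S_M$ on $M$ and on $F$. Thus $D(1)=(\bar S_F-\bar S_M)W(1)$.

As in \cite{Bea}, the formula $\nabla_Yv=[Y,v]^{\cV}$ defines a partial holomorphic connection on $\cV$ along $\cH$. So $2\pi c_1(\cV)=[\rho+\kappa\chi]$ has a Dolbeault representative $\rho_1$ with values in $\cV^*$, and
$$\int_M(\rho+\kappa\chi)\wedge\omega^{[n-1]}=\int_M\rho_1\wedge\omega_1^{[m-1]}\wedge A^{[q]}=\bar S_F\Vol(M).$$
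Hence $\bar S_F-\bar S_M$ equals $0$ if $\kappa=0$, and $\kappa W(1)/\Vol(M)$ if $q=1$. In both cases \eqref{main} is an equality for $\ph=1$. We conclude by Theorem~\ref{thm:main} and Lemma~\ref{l:calabi}.

(2) By \cite{MWWZ} (see \cite{CH} for the projective case), $M$ is a flat holomorphic fibre bundle, with rationally connected fibre $F$, over a compact K\"ahler manifold $B$ with $c_1(B)=0$ in real cohomology. If $B$ is a point there is nothing to prove. If $F$ is a point, then $M$ has no non-constant Killing potential, so $S=0$ and the harmonic form $\rho$ vanishes. Otherwise, give $B$ a Ricci-flat metric by Yau's theorem and apply (1). The scalar curvature of the factor $F$ is $S|_F$, so this factor is extremal.
\end{proof}

\subsection{Projective bundles satisfying \eqref{ch}}\label{s:flat}

We use the notation of Section~\ref{s:proj}. Let $A_k$ be the harmonic representative of
$$A_0-2\pi c_1(U_k)/r_k.$$
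This is a K\"ahler class. Indeed, a positive multiple of it is represented by the integral of $\omega^{r_k}$ along the fibres of $\PP(U_k)\to B$.

\begin{prop}\label{p:flat} Suppose that \eqref{ch} holds and that the class \eqref{class} contains an extremal metric. Suppose also that
\begin{enumerate}
\item[\rm (i)] every $A_k$ is a multiple of $\chi$, or
\item[\rm (ii)] $B$ is a complex torus.
\end{enumerate}
Then every $U_k$ is projectively hermitian flat, and stable for every K\"ahler class on $B$.
\end{prop}

\begin{proof} Let $\omega$ be a $\T$-invariant extremal metric in the class. For a closed form $\gamma$ on $B$, consider the polynomial
$$p_\gamma(z)=\int_B\gamma\wedge e^{A(z)},\qquad A(z)=\sum_kz_kA_k.$$
By Lemma~\ref{l:push} in the appendix, there are linear forms $\lambda,\lambda'$ on $\C[z_1,\dots,z_s]$ such that, for every $\gamma$ and every polynomial $P$,
\begin{align}
\int_M\gamma\wedge P(z)\,e^\omega&=\lambda(Pp_\gamma),\label{push1}\\
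\int_M\gamma\wedge\Big(P(z)(\rho+\kappa\chi)-\sum_k\partial_kP(z)\,\Delta z_k\Big)\wedge e^\omega&=\lambda'(Pp_\gamma).\label{push2}
\end{align}
Take $\gamma=1$ and a linear form $P=\ell$ in \eqref{push2}. Since $S$ is a linear form in $z$ and $\int_M\Delta z_k\,\omega^{[n]}=0$, we get
\begin{equation}\label{extremal}
\lambda'(\ell p_1)-\lambda(S\ell p_1)=\kappa\,\lambda(\ell p_\chi).
\end{equation}
We claim that the vertical distribution of $M$ is parallel at the points of each $\PP(U_k)$.

\smallskip
{\it Case} (i). Write $A_k=a_k\chi$ with $a_k>0$. Then $\ph=\sum a_kz_k$ is a positive Killing potential. With $V=\Vol(B)$ we have
$$p_1=V\ph^q,\qquad p_\chi=qV\ph^{q-1},\qquad p_{\chi^{[q]}}=V.$$
By \eqref{push1}, $W(\ph)=V\lambda(\ph^q)=\Vol(M)$. By \eqref{push1}, \eqref{push2} and \eqref{extremal},
$$D(\ph)=V\lambda'(\ph^{q+1})-V\lambda(S\ph^{q+1})=\kappa\,\lambda(\ph p_\chi)=q\kappa\Vol(M).$$
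So \eqref{main} is an equality, and $\Psi=0$. On $\PP(U_k)$ we have $d\ph=0$, and hence $\nabla\eta=0$. The vertical distribution is the kernel of $\eta$, so the claim follows.

\smallskip
{\it Case} (ii). Here $\kappa=0$, but the $A_k$ need not be proportional. We use a version of Proposition~\ref{p:identity} with a matrix weight. Let $\theta_1,\dots,\theta_q$ be a basis of holomorphic $1$-forms on $B$, and write
$$A(z)=\sum_{a,b}\ph_{ab}(z)\,\gamma_{ab},\qquad\gamma_{ab}=i\theta_a\wedge\bar\theta_b.$$
Fix an index $c$. Put $\ph_a=\ph_{ac}$ and $w_{ab}=\ph_a\bar\ph_b$, and define
$$D_c=\sum_{a,b}\int_M\gamma_{ab}\wedge\Big(w_{ab}\big(\rho\wedge\omega^{[n-2]}-S\omega^{[n-1]}\big)-\big(\ph_a\Delta\bar\ph_b+\bar\ph_b\Delta\ph_a\big)\omega^{[n-1]}\Big).$$
The form $\sum_a\ph_a\theta_a$ has squared norm $\ph_{cc}$ with respect to $A(z)$. Hence $\sum w_{ab}\,p_{\gamma_{ab}}=\ph_{cc}\,p_1$. By \eqref{push1}, \eqref{push2} and \eqref{extremal},
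$$D_c=\lambda'(\ph_{cc}p_1)-\lambda(S\ph_{cc}p_1)=0.$$

We now compute $D_c$ in a second way. Let $u_{ab}=\langle\theta_a,\theta_b\rangle$, the inner product being taken on $M$. For any holomorphic $1$-form $\theta$, the computation leading to \eqref{pointwise} gives
$$i\theta\wedge\bar\theta\wedge\big(\rho\wedge\omega^{[n-2]}-S\omega^{[n-1]}\big)=\big(|\nabla\theta|^2-\Delta|\theta|^2\big)\omega^{[n]}.$$
The functions $u_{ab}$ and $\ph_a$ are $\T$-invariant. Any $\T$-invariant function $h$ Poisson commutes with the $z_k$, that is, $\langle\partial h,\partial z_k\rangle=\langle\partial z_k,\partial\bar h\rangle$. In particular,
$$\ph_a\Delta\bar\ph_b+\bar\ph_b\Delta\ph_a=\Delta w_{ab}-2\langle\partial\ph_a,\partial\ph_b\rangle.$$
Polarizing the identity for $\theta$ and integrating by parts, we obtain
\begin{align*}
D_c&=\int_M\Big(\Big|\sum_a\ph_a\nabla\theta_a\Big|^2+4\,\mathrm{Re}\sum_{a,b}\ph_a\langle\partial u_{ab},\partial\ph_b\rangle+2\sum_{a,b}u_{ab}\langle\partial\ph_a,\partial\ph_b\rangle\Big)\omega^{[n]}\\
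&=\int_M\Big|\sum_a\big(\ph_a\nabla\theta_a+\partial\ph_a\otimes\theta_a+\theta_a\otimes\partial\ph_a\big)\Big|^2\omega^{[n]}.
\end{align*}
In the second line we used that $\nabla\theta_a$ is symmetric, as $\theta_a$ is closed, and that $\langle\partial\ph_a,\theta_b\rangle=0$ by Lemma~\ref{l:vertical}.

The last integrand therefore vanishes. On $\PP(U_k)$ we have $dz=0$, so $\sum_a\ph_{ac}\nabla\theta_a=0$ for every $c$. There $(\ph_{ac})$ is the matrix of $A_k$, which is invertible. So all the $\nabla\theta_a$ vanish on $\PP(U_k)$, and the claim follows.

\smallskip
To conclude, note that $\PP(U_k)$ is totally geodesic, being a component of the fixed locus of $\T$. By the claim, the vertical distribution of $\PP(U_k)\to B$ is parallel, and so is its orthogonal complement. By Lemma~\ref{l:calabi}(i), $\PP(U_k)$ is a flat bundle whose monodromy lies in a compact subgroup of $\mathrm{PGL}(r_k,\C)$. This subgroup is conjugate into $\mathrm{PU}(r_k)$, so $U_k$ is projectively hermitian flat. Such a bundle is Hermite--Einstein for every K\"ahler metric on $B$, and hence polystable \cite{Kob}. Being indecomposable, $U_k$ is stable.
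\end{proof}

\subsection{The case of rank two and the proof of Theorem~\ref{thm:ruled}}\label{s:rank2}

In this section $B$ is as in Theorem~\ref{thm:ruled}. Its canonical class is ample or numerically trivial. By the Aubin--Yau theorem, every polarization of $B$ contains a K\"ahler--Einstein metric with $\kappa\ge0$. If $B$ has Picard number one and $[\omega]$ is proportional to a polarization of $\PP(E)$, then every $A_k$ is a multiple of $\chi$. Thus, for any polarization of $\PP(E)$, one of the conditions (i), (ii) of Proposition~\ref{p:flat} holds.

For a saturated subsheaf $L\subset E$ of rank one, put $N_L=2c_1(L)-c_1(E)$.

\begin{lemma}\label{l:nef} Let $E$ be indecomposable of rank $2$ and not stable for any polarization. Then $N_L$ is nef for some $L$.
\end{lemma}
\begin{proof} Choose an ample class $H$ and a subsheaf $L$ with $N_L\cdot H^{q-1}\ge0$. If $B$ has Picard number one, we are done.

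Let $B$ be abelian and suppose that $N_L$ is not nef. Then one of the eigenvalues $\mu_j$ of $N_L$ with respect to $H$ is negative. For $H_t=H+tN_L$, the number $N_L\cdot H_t^{q-1}$ has the sign of $\sum\mu_j/(1+t\mu_j)$. This sum becomes negative before $H_t$ leaves the ample cone. So there is a compact segment of ample classes $H_t$ on which $N_L\cdot H_t^{q-1}$ takes negative values arbitrarily close to $0$, at rational $t$.

On this segment, the degrees of non-zero effective divisors have a lower bound $\delta>0$. Choose a rational $t$ with $-\delta<N_L\cdot H_t^{q-1}<0$. If $L'\ne L$, the map $L\oplus L'\to E$ is injective but not an isomorphism. So $-\frac12(N_L+N_{L'})$ is the class of a non-zero effective divisor, and $N_{L'}\cdot H_t^{q-1}<0$. Thus $E$ is $H_t$-stable, a contradiction.
\end{proof}

\begin{prop}\label{p:rank2} Let $E$ be indecomposable of rank $2$. If some polarization of $\PP(E)$ contains an extremal metric, then $E$ is stable for some polarization of $B$.
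\end{prop}
\begin{proof} Here $s=1$, so the metric has constant scalar curvature. Suppose that the conclusion fails. Take $L$ as in Lemma~\ref{l:nef}, and write $N=N_L$. Let $Z\subset B$ be the zero scheme of $L\to E$; it is empty or of codimension two. Let $\Sigma\subset M$ be the closure of the section defined by $L$ over $B\setminus Z$. Its class is $c_1(\cO(1))+c_1(E)-c_1(L)$. The Euler sequence and the Grothendieck relation give
$$-K_M=2\Sigma+N-K_B,\qquad \Sigma^2=-N\cdot\Sigma-[Z].$$

Rescale the polarization to $\alpha=\Sigma+A$, with $A$ a class on $B$. The class $\pi_*(\alpha^2)=2A-N$ is ample, so $A$ is ample. Hence $K_B=cA$ with $c\ge0$, and $\alpha_y=y\Sigma+A$ is ample for $0<y\le1$. Put
$$h(y)=\frac{\alpha_y^n}{\alpha^n},\qquad\nu(y)=\frac{n\,N\cdot\alpha_y^{n-1}}{\alpha^n},\qquad I=\int_0^1h\,dy,\qquad\sigma=h'(1).$$
Then $h(0)=\nu(0)=0$ and $h(1)=1$. The function $h'=n\,\Sigma\cdot\alpha_y^{n-1}/\alpha^n$ is positive. It is log-concave by the Khovanskii--Teissier inequalities on $\Sigma$. Moreover,
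\begin{equation}\label{h''}
-h''=\frac{n(n-1)\,(N\cdot\Sigma+[Z])\cdot\alpha_y^{n-2}}{\alpha^n}\ \ge\ \nu'\ \ge\ 0.
\end{equation}
Using $A=\alpha_y-y\Sigma$, we compute
$$G(y):=-\frac{n\,K_M\cdot\alpha_y^{n-1}}{\alpha^n}=2h'+\nu-c\,(nh-yh').$$
Proposition~\ref{p:slope}, with $x=1-y$, says that $\int_0^1G\,dy-1\le I\,G(1)$. That is,
$$\Big(1-2I\sigma+\int_0^1\nu\,dy-I\nu(1)\Big)+c\,\big(1-I-I\sigma\big)\ \le\ 0.$$
By Lemma~\ref{l:elementary} in the appendix, this forces $h''=0$. Then \eqref{h''} shows that $Z$ is empty and that the nef class $N$ is numerically trivial. So $E$ is an extension of two numerically equivalent line bundles, and it satisfies \eqref{ch}. By Proposition~\ref{p:flat}, $E$ is stable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ruled}] The manifold $B$ has no non-zero holomorphic vector field with a zero. So Proposition~\ref{p:existence} provides an extremal metric when the $U_k$ are stable.

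Conversely, suppose that some polarization of $\PP(E)$ contains an extremal metric. If \eqref{ch} holds, the $U_k$ are stable by Proposition~\ref{p:flat}. If $\rk E=2$, then either $E$ is a sum of two line bundles, which are stable, or Proposition~\ref{p:rank2} applies.
\end{proof}

\begin{rem}\label{r:sharp} Without \eqref{ch}, Theorem~\ref{thm:ruled} fails in rank $3$. Let $(B,H)$ be a K3 surface of Picard number one. Let $Q$ be a stable bundle of rank $2$ with trivial determinant and $c_2=c_2(Q)>4$. Since $\chi(Q^*)=4-c_2<0$, there is a non-split extension
$$0\to\cO\to E\to Q\to0.$$
The bundle $E$ is simple and strictly semistable, and $\cO$ is its only proper non-zero saturated subsheaf of slope zero. The test configuration defined by $\cO$ has central fibre $\PP(\cO\oplus Q)$. On this fibre, for $a$ and $l$ large, the sections of $(\cO(1)\otimes H^a)^l$ of degree $j$ in $Q^*$ form a space of dimension
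$$(j+1)\Big(\tfrac12l^2a^2H^2+2-\tfrac16j(j+2)c_2\Big),\qquad0\le j\le l.$$
Expand the mean value of $j$ in powers of $l$. The constant term is $-c_2/(10a^2H^2)+O(a^{-4})$. The Donaldson--Futaki invariant is a negative multiple of this term, so it is positive for $a\gg0$. Subsheaves of negative slope also have positive invariant for $a\gg0$ \cite{RT}. By \cite[Theorem 1.1]{OS}, $\PP(E)$ carries CSC K\"ahler metrics.
\end{rem}

\section{Appendix}\label{appendix}

\subsection{Integration along the fibres}

\begin{lemma}\label{l:push} Assume \eqref{ch}, and let $\omega$ be a $\T$-invariant K\"ahler form in the class \eqref{class}. Then there are linear forms $\lambda,\lambda'$ satisfying \eqref{push1} and \eqref{push2}.
\end{lemma}
\begin{proof} The equivariant forms
$$\Omega=\omega+\langle t,z\rangle,\qquad R=\rho+\kappa\chi-\Delta\langle t,z\rangle$$
represent $2\pi c_1^{\T}(\cO(1))+A_0$ and $2\pi c_1^{\T}(T_{M/B})$. Put $y_k=A_k+t_k$. By \eqref{ch},
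$$\ch^{\T}(E^*)\,e^{A_0/2\pi}=\sum_kr_k\,e^{y_k/2\pi}.$$
So the equivariant Chern classes of $E^*$, formally twisted by $A_0/2\pi$, are polynomials in $y_1,\dots,y_s$. The fibre integrals of the powers of $\Omega$ are constant multiples of the corresponding Segre classes. They are therefore polynomials in $y$ as well. The Euler sequence gives $R=(m+1)\Omega-\sum r_ky_k$ in equivariant cohomology. Hence there are formal power series $\Phi,\Phi'$ with
$$\pi_*e^\Omega=\Phi(y),\qquad\pi_*(R\,e^\Omega)=\Phi'(y).$$

Define $\lambda$ and $\lambda'$ by $\lambda(e^{\langle t,z\rangle})=\Phi(t)$ and $\lambda'(e^{\langle t,z\rangle})=\Phi'(t)$. By Taylor's formula,
$$\int_M\gamma\wedge e^\Omega=\int_B\gamma\wedge\Phi(A_1+t_1,\dots,A_s+t_s)=p_\gamma(\partial_t)\,\Phi(t)=\lambda\big(p_\gamma\,e^{\langle t,z\rangle}\big).$$
The same computation applies to $R\,e^\Omega$ and $\lambda'$. This proves \eqref{push1} and \eqref{push2} for $P=e^{\langle t,z\rangle}$. Expanding in $t$ proves them for all polynomials.
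\end{proof}

\subsection{Two inequalities for concave functions}

\begin{lemma}\label{l:elementary} Let $h,\nu$ be polynomials with $h(0)=\nu(0)=0$ and $h(1)=1$. Suppose that, on $(0,1]$, the function $h'$ is positive and log-concave, and $0\le\nu'\le-h''$. Put $I=\int_0^1h\,dy$ and $\sigma=h'(1)$. Then
$$1-2I\sigma+\int_0^1\nu\,dy-I\nu(1)\ \ge\ 0,\qquad 1-I-I\sigma\ \ge\ 0.$$
The first inequality is strict unless $h''=0$.
\end{lemma}
\begin{proof} The probability measure $h'\,dy$ has mean $\bar y=1-I$. We have
$$\int_0^1\nu\,dy-I\nu(1)=\int_0^1(\bar y-y)\,\nu'\,dy\ \ge\ \int_{\bar y}^1(y-\bar y)\,h''\,dy=I\sigma-1+h(\bar y).$$
So the first expression is at least $h(\bar y)-I\sigma$. Since $h$ is concave, Jensen's inequality gives
$$h(\bar y)\ \ge\ \int_0^1hh'\,dy\ \ge\ I\sigma.$$
The last inequality is strict unless $h'$ is constant.

For the second inequality, note that $\log h'$ is concave and non-increasing. Hence $\tau\mapsto\log h'(e^\tau)$ is concave. It follows that $h'(ty)/h'(y)$ is non-decreasing in $y$ for each $t\in(0,1]$. So is
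$$\frac{h(y)}{y\,h'(y)}=\int_0^1\frac{h'(ty)}{h'(y)}\,dt.$$
Therefore $yh'/h\ge\sigma$ on $(0,1]$. Integrating gives $h(y)\le y^\sigma$, and thus $I\le1/(1+\sigma)$.
\end{proof}

\end{document}
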